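\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{remark}[thm]{REMARK}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\numberwithin{equation}{section}
\newcommand{\E}{{\rm E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\Nb}{\overline{\mathbb N}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill\rule{2.2mm}{2.2mm}\medskip}

\begin{document}

\title{\bf On the Markov sequence problem for Dirichlet measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve Lancaster's problem for the Dirichlet process: a Markov operator that acts as a scalar on the orthogonal polynomials of each degree is, in exactly one way, a mixture of P\'olya urn operators and the identity. This also determines the $L^1$ multipliers, the corresponding operators for finite samples, and all Markov semigroups that are functions of the Fleming--Viot generator. For finitely many types, we find the exact range of parameters in which Gasper's theorem extends to the simplex. It depends only on the two smallest parameters. The proofs develop the method of evaluation at a boundary point introduced by Carlen, Geronimo and Loss.
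\end{abstract}

\centerline{Mathematics Subject Classification Numbers: 33C50, 60G57, 60J35}

\section{Introduction}

\subsection{Lancaster's Problem and the Theorem of Gasper}

Let $X$ be a Polish space, and let $\alpha$ be a finite Borel measure on $X$ of total mass $\theta$. The points of its support are called {\em types}, and we suppose that there are at least two. The {\em Dirichlet measure} $D_\alpha$ is the law of the random probability measure $P$ on $X$ with the following property \cite{Fe}: If $A_1,\dots,A_d$ partition $X$ into Borel sets of positive mass $\alpha_i=\alpha(A_i)$, then $(P(A_1),\dots,P(A_d))$ has a density proportional to $\prod_i y_i^{\alpha_i-1}$ on the simplex
$$\Delta_d=\{y\in[0,1]^d\ :\ y_1+\dots+y_d=1\}\ .$$
When there are exactly $d$ types, we write $\alpha=(\alpha_1,\dots,\alpha_d)$ and regard $D_\alpha$ as a measure on $\Delta_d$. When there are infinitely many, $P$ is called the {\em Dirichlet process}.

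A {\em polynomial} of degree at most $n$ is a linear combination of products of at most $n$ factors $P(A)$. Polynomials are dense in $L^p(D_\alpha)$ for $p<\infty$. Let $\HH_n$ be the orthogonal complement of the polynomials of degree less than $n$ in the $L^2$ closure of those of degree at most $n$. For a real sequence $\rho=\{\rho_n\}_{n\ge0}$, define $K_\rho$ on polynomials by
$$K_\rho f=\rho_n f\qquad{\rm for}\quad f\in \HH_n\ ,$$
and let $\|K_\rho\|\in[0,\infty]$ be its norm as an operator on $L^1(D_\alpha)$. We call $\rho$ a {\em Markov sequence} if $K_\rho$ extends to an operator on $L^2(D_\alpha)$ that preserves positivity and fixes the constants. Let $\MM(\alpha)$ be the set of these sequences. An $L^1$ contraction that preserves integrals also preserves positivity, and so
\begin{equation}\label{crit}
\rho\in\MM(\alpha)\qquad\Longleftrightarrow\qquad \rho_0=1\quad{\rm and}\quad\|K_\rho\|\le1\ .
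\end{equation}

The elements of $\MM(\alpha)$ are the canonical correlations of the exchangeable pairs $(P,P')$, with marginals $D_\alpha$, whose canonical spaces are the $\HH_n$. Determining them is {\em Lancaster's problem} \cite{La}, or the {\em Markov sequence problem}, for $D_\alpha$. In this form it was taken up by Griffiths and Span\`o \cite{GS}.

With two types, it is a problem about Jacobi polynomials. Let $\beta_{a,b}$ be the probability measure on $[0,1]$ with density proportional to $z^{a-1}(1-z)^{b-1}$. Let $R_n^{a,b}$ be its orthogonal polynomials, normalized by $R^{a,b}_n(1)=1$; in the customary notation the Jacobi parameters are $(b-1,a-1)$. We shall use the following result of \cite{G1,G2}.

\begin{thm}[\bf Gasper]\label{gasper}
Let $0<a\le b$. For $z\in[0,1]$, define $T_z$ on polynomials by $T_zR^{a,b}_n=R^{a,b}_n(z)R^{a,b}_n$.

\smallskip
\noindent{\it (1)} $T_z$ preserves positivity on $[0,1]$ for every $z$ if and only if $a\ge1/2$ or $a+b\ge2$.

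\smallskip
\noindent{\it (2)} If $a+b\ge1$, there is a constant $C(a,b)$ such that $\max_{[0,1]}|T_zh|\le C(a,b)\max_{[0,1]}|h|$ for all $z$ and all polynomials $h$. In the range of {\it (1)} one may take $C(a,b)=1$.
\end{thm}

Griffiths and Span\`o carried the positivity over to the simplex under hypotheses that bound the parameters below by $1/2$. Such hypotheses cannot survive the passage to infinitely many types, since the parameters sum to $\theta$. They also gave a family of Markov sequences that is valid in every dimension. To our knowledge, it has remained open whether the Dirichlet process has any others, and how far Gasper's theorem extends on the simplex. We answer both questions.

\subsection{The Markov sequences of a Dirichlet measure}

Let $\Nb=\{0,1,2,\dots\}\cup\{\infty\}$ be the one point compactification of the non-negative integers, and let $(a)_n=a(a+1)\cdots(a+n-1)$. Define
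\begin{equation}\label{bdef}
b_n(m)=\frac{m(m-1)\cdots(m-n+1)}{(\theta+m)_n}\qquad{\rm and}\qquad b_n(\infty)=1\ .
\end{equation}
Each $b_n$ is continuous on $\Nb$.

\begin{thm}[\bf Infinitely Many Types]\label{inf}
Suppose that the support of $\alpha$ is infinite. Then $\rho\in\MM(\alpha)$ if and only if there is a probability measure $w$ on $\Nb$ such that
\begin{equation}\label{mix}
\rho_n=\sum_{m\in\Nb}w_m\,b_n(m)\qquad{\rm for\ all}\quad n\ge0\ .
\end{equation}
More generally, $\|K_\rho\|<\infty$ if and only if {\rm(\ref{mix})} holds with $w\in\ell^1(\Nb)$. The sequence $w$ is then unique, and $\|K_\rho\|=\sum_m|w_m|$.
\end{thm}

Thus $\MM(\alpha)$ is a simplex with countably many extreme points, and it depends on $\alpha$ only through $\theta$. Every Markov sequence is non-negative and non-increasing. The theorem covers a diffuse $\alpha$ as well as one with infinitely many atoms.

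For finitely many types the answer is quite different. We write $\|\nu\|$ for the total variation of a signed measure $\nu$.

\begin{thm}[\bf Finitely Many Types]\label{fin}
Let $d\ge3$ and $0<\alpha_1\le\alpha_2\le\dots\le\alpha_d$, and put $R_n=R_n^{\alpha_1,\theta-\alpha_1}$.

\smallskip
\noindent{\it (1)} For every $\rho\in\MM(\alpha)$ there is a unique probability measure $\nu$ on $[0,1]$ such that
\begin{equation}\label{jac}
\rho_n=\int_0^1R_n(z)\,\dd\nu(z)\qquad{\rm for\ all}\quad n\ge0\ .
\end{equation}

\noindent{\it (2)} Every probability measure $\nu$ arises in this way if and only if
\begin{equation}\label{range}
\alpha_1\ge1/2\qquad{\rm or}\qquad\alpha_1+\alpha_2\ge2\ .
\end{equation}
In that case $\MM(\alpha)$ is a simplex whose extreme points are the sequences $\{R_n(z)\}_{n\ge0}$.

\smallskip
\noindent{\it (3)} If $\alpha_1+\alpha_2\ge1$, then $\|K_\rho\|<\infty$ if and only if {\rm(\ref{jac})} holds with a finite signed measure $\nu$, and
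$$\|\nu\|\le\|K_\rho\|\le C(\alpha_1,\alpha_2)\|\nu\|\ .$$
\end{thm}

Neither (\ref{range}) nor the constant involves $d$ or $\alpha_3,\dots,\alpha_d$. Condition (\ref{range}) cannot be read off from the one dimensional marginals. For $\alpha=(1/4,1,100)$, each marginal lies in the range of Theorem~\ref{gasper}{\it (1)}, and yet (\ref{range}) fails.

Outside the range (\ref{range}), with finitely many types, we do not determine the extreme points of $\MM(\alpha)$.

\subsection{P\'olya operators and the evaluation formula}

Carlen, Geronimo and Loss \cite{CGL} proved Gasper's theorem, for $a\ge1/2$, by an argument with three ingredients: An operator that is {\em self adjoint} and {\em preserves degrees} is diagonalized by orthogonal polynomials, and its eigenvalues can be read off by {\em evaluation at a boundary point}, where the operator degenerates. We use the same ingredients, with one addition. Our operators span, degree by degree, the whole family $K_\rho$. Hence whatever is learned by evaluating them at a boundary point is learned about every $K_\rho$. We shall evaluate at a vertex of the simplex, along an edge, and at the center of a face of high dimension.

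We first check that $K_\rho$ is compatible with the grouping of types.

\begin{lm}\label{group}
Let $A_1,\dots,A_d$ partition $X$ into sets of positive mass $\alpha_i$. On polynomials in $P(A_1),\dots,P(A_d)$, the operator $K_\rho$ for $\alpha$ coincides with the operator $K_\rho$ for $(\alpha_1,\dots,\alpha_d)$. In particular, the norm of the latter is at most that of the former.
\end{lm}

\pf Let $f$ belong to the space $\HH_n$ of $(\alpha_1,\dots,\alpha_d)$. A polynomial $g$ of degree less than $n$ is a polynomial in the masses that $P$ gives to the cells of some finer partition. Each such mass is one of the $P(A_i)$ times a ratio, and the ratios are jointly independent of $(P(A_1),\dots,P(A_d))$. The conditional expectation of $g$ given this vector is therefore a polynomial of degree less than $n$. So $f$ is orthogonal to $g$, and $f$ belongs to the space $\HH_n$ of $\alpha$. \done

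\begin{defi}[\bf The P\'olya Operators]
Given $P$, draw $\omega_1,\dots,\omega_m$ independently from $P$, and then draw $P'$ from $D_{\alpha+\delta_{\omega_1}+\dots+\delta_{\omega_m}}$. Define $B_mf(P)=\E[f(P')\,|\,P]$, and let $B_\infty$ be the identity.
\end{defi}

The law from which $P'$ is drawn is the conditional law of $P$ given the sample \cite{Fe}. Hence
\begin{equation}\label{quad}
\langle B_mf,g\rangle=\E\big[\,\E(f(P)|\omega_1,\dots,\omega_m)\ \E(g(P)|\omega_1,\dots,\omega_m)\,\big]\ ,
\end{equation}
and $B_m$ is a self adjoint Markov operator. With $d$ types, in multi-index notation,
\begin{equation}\label{Bfin}
B_mf(x)=\sum_{|\mu|=m}\binom m\mu x^\mu\int f\,\dd D_{\alpha+\mu}=\int\xi_m(x,y)f(y)\,\dd D_\alpha(y)\ ,
\end{equation}
where
\begin{equation}\label{xi}
\xi_m(x,y)=(\theta)_m\sum_{|\mu|=m}\binom m\mu\prod_{i=1}^d\frac{(x_iy_i)^{\mu_i}}{(\alpha_i)_{\mu_i}}\ .
\end{equation}
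The next lemma is known \cite{BSX,GS}. Its proof is short, and we include it.

\begin{lm}\label{eig}
On $\HH_n$, the operator $B_m$ is multiplication by $b_n(m)$.
\end{lm}

\pf By Lemma~\ref{group} we may suppose that there are $d$ types. For $|\kappa|=n$, we have $\int y^\kappa\,\dd D_{\alpha+\mu}=\prod_i(\alpha_i+\mu_i)_{\kappa_i}/(\theta+m)_n$. Expand the numerator in falling factorials of the $\mu_i$. The multinomial mean of $\prod_i\mu_i(\mu_i-1)\cdots(\mu_i-\lambda_i+1)$ is $m(m-1)\cdots(m-|\lambda|+1)x^\lambda$. Hence $B_m$ maps $y^\kappa$ to $b_n(m)x^\kappa$ plus terms of lower degree.

For $f\in\HH_n$, the polynomial $B_mf-b_n(m)f$ thus has degree less than $n$. Since $B_m$ is self adjoint and preserves degrees, it is also orthogonal to all such polynomials. So it vanishes. \done

Note that $b_n(m)=0$ for $m<n$, while $b_n(n)\ne0$. Therefore any $N+1$ numbers indexed by $n=0,\dots,N$ form a unique linear combination of the vectors $\{b_n(m)\}_{n\le N}$, $m=0,\dots,N$. This has two consequences.

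\smallskip
\noindent$\bullet$ {\it An identity that is linear in $\rho$, involves only finitely many $\rho_n$, and holds whenever $K_\rho=B_m$ with $m<\infty$, holds for every $\rho$.} We refer to this as the {\em spanning property}.

\smallskip
\noindent$\bullet$ {\it For each $N$ there are real numbers $p_{N,0},\dots,p_{N,N}$, depending only on $\theta$ and, linearly, on $\rho_0,\dots,\rho_N$, such that}
\begin{equation}\label{pdef}
\rho_nb_n(N)=\sum_{k=0}^Np_{N,k}\,b_n(k)\quad{\rm for\ all}\ n\ ;\qquad{\rm that\ is,}\qquad K_\rho B_N=\sum_{k=0}^Np_{N,k}B_k\ .
\end{equation}

With $d$ types, $K_\rho f$ is a polynomial on $\Delta_d$, and so it has a value at every boundary point. By symmetry and duality,
\begin{equation}\label{sup}
\|K_\rho\|=\sup\Big\{\max_{\Delta_d}|K_\rho f|\ :\ f\ {\rm a\ polynomial},\ \max_{\Delta_d}|f|\le1\Big\}\ .
\end{equation}
For the same reason, the norm of $\sum_{k\le N}p_kB_k$ is the maximum over $x\in\Delta_d$ of $\int|\sum_kp_k\xi_k(x,y)|\,\dd D_\alpha(y)$.

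\begin{thm}[\bf Evaluation Formula]\label{eval}
Let $\alpha=(\alpha_1,\dots,\alpha_d)$, in any order, and let $e_1=(1,0,\dots,0)$. Let $L_\rho$ be the linear functional on polynomials in one variable with $L_\rho[R_n^{\alpha_1,\theta-\alpha_1}]=\rho_n$. Then for every polynomial $f$ on $\Delta_d$,
\begin{equation}\label{vertex}
K_\rho f(e_1)=L_\rho[\bar f\,]\ ,\qquad{\rm where}\qquad\bar f(z)=\E f(z,(1-z)W)\ ,
\end{equation}
and $W$ has the law $D_{(\alpha_2,\dots,\alpha_d)}$. Moreover,
\begin{equation}\label{bbeta}
b_n(m)=\int_0^1R_n^{\alpha_1,\theta-\alpha_1}\,\dd\beta_{\alpha_1+m,\theta-\alpha_1}\ .
\end{equation}
\end{thm}

\pf At $x=e_1$ only one term of (\ref{Bfin}) survives, and
$$B_mf(e_1)=\int f\,\dd D_{\alpha+me_1}=\int_0^1\bar f\,\dd\beta_{\alpha_1+m,\theta-\alpha_1}\ .$$
Take $f(y)=R_n^{\alpha_1,\theta-\alpha_1}(y_1)$, which lies in $\HH_n$ by Lemma~\ref{group}. Then Lemma~\ref{eig} gives (\ref{bbeta}). Hence (\ref{vertex}) holds when $K_\rho=B_m$, and the spanning property gives the general case. \done

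The paper continues as follows. In Section~\ref{S2} we prove Theorem~\ref{inf}, and apply it to finite samples and to semigroups. In Section~\ref{S3} we show that, for finitely many types, everything is decided on one edge of the simplex, and we prove Theorem~\ref{fin}. Section~\ref{S4} describes the earlier work and what we have taken from it.

\section{The case of infinitely many types}\label{S2}

\subsection{Evaluation at the center of a light face}

At a vertex, the measures $B_k(e_1,\cdot)$ are mutually absolutely continuous. The situation is the opposite at the center of a face spanned by many types of small mass. There one can recover $k$ from the outcome, by counting the coordinates that have become visible.

\begin{lm}\label{sep}
Let $\alpha=(\alpha_1,\dots,\alpha_d)$, and suppose that $M\ge2$ of the $\alpha_i$ have sum at most $\epsilon$. Then for all real $p_0,\dots,p_N$ and all $0<\eta<1$,
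$$\Big\|\sum_{k=0}^Np_kB_k\Big\|\ge(1-2\delta)\sum_{k=0}^N|p_k|\ ,\qquad{\rm where}\qquad\delta=\frac{N^2}M+N(\theta+N)\eta+\frac\epsilon{\theta\eta}\ .$$
\end{lm}

\pf Call these $M$ types {\em light}, and let $x\in\Delta_d$ give mass $1/M$ to each of them. Let $E_k$ be the set of $y\in\Delta_d$ in which exactly $k$ light coordinates exceed $\eta$. These sets are disjoint. We claim that
\begin{equation}\label{Ek}
B_k1_{E_k}(x)\ge1-\delta\qquad{\rm for}\quad0\le k\le N\ .
\end{equation}

The $k$ draws from $x$ are distinct light types, except with probability at most $N^2/M$. Suppose that they are distinct, let $\mu$ record them, and let $y$ have the law $D_{\alpha+\mu}$.

If the type $i$ was drawn, then $y_i$ has the law $\beta_{1+\alpha_i,c}$ with $0<c<\theta+k$. This law stochastically dominates $\beta_{1,c}$. So the probability that $y_i\le\eta$ is at most $1-(1-\eta)^c\le\max\{1,c\}\eta\le(\theta+N)\eta$.

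The sum of the light coordinates that were not drawn has mean at most $\epsilon/\theta$. It therefore exceeds $\eta$ with probability at most $\epsilon/(\theta\eta)$. Adding the three error terms proves (\ref{Ek}).

Now let $f=\sum_k{\rm sgn}(p_k)1_{E_k}$. Then $|f|\le1$, and (\ref{Ek}) gives $p_kB_kf(x)\ge(1-2\delta)|p_k|$. Summing on $k$ completes the proof. \done

\begin{lm}\label{haus}
If the numbers in {\rm(\ref{pdef})} satisfy $\sum_k|p_{N,k}|\le C$ for all $N$, then {\rm(\ref{mix})} holds with $\sum_m|w_m|\le C$.
\end{lm}

\pf Regard $p_N=\{p_{N,k}\}_k$ as a signed measure on the compact space $\Nb$. Some subsequence converges weakly to a signed measure $w$ of total variation at most $C$. Since $b_n$ is continuous and $b_n(N)\to1$, we may pass to the limit in (\ref{pdef}). \done

\noindent{\bf Proof of Theorem~\ref{inf}:} If (\ref{mix}) holds with $w\in\ell^1(\Nb)$, then $K_\rho=\sum_mw_mB_m$ by Lemma~\ref{eig}. Hence $\|K_\rho\|\le\sum_m|w_m|$, and $K_\rho$ is Markov if $w$ is a probability measure.

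Conversely, suppose that $\|K_\rho\|<\infty$, and fix $N$. Since the support of $\alpha$ is infinite, there are infinitely many disjoint sets of positive mass, and their masses are summable. For any $M\ge2$ and $\epsilon>0$, we can therefore partition $X$ into $M+1$ sets of positive mass, $M$ of which have total mass at most $\epsilon$. The numbers $p_{N,k}$ do not depend on the partition. For the resulting system with $M+1$ types, Lemmas~\ref{sep} and \ref{group} give
$$(1-2\delta)\sum_k|p_{N,k}|\le\|K_\rho B_N\|\le\|K_\rho\|\ .$$
Let $\epsilon\to0$, then $\eta\to0$ and $M\to\infty$. This yields $\sum_k|p_{N,k}|\le\|K_\rho\|$. By Lemma~\ref{haus}, (\ref{mix}) holds with $\sum_m|w_m|\le\|K_\rho\|$.

If $\rho\in\MM(\alpha)$, then $\sum_mw_m=\rho_0=1$ and $\sum_m|w_m|\le1$. Thus $w$ is a probability measure.

For the uniqueness, fix $0<a<\theta$. By (\ref{bbeta}), the right side of (\ref{mix}) is $\int R_n^{a,\theta-a}\dd\nu$, where
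\begin{equation}\label{absmon}
\dd\nu(z)=w_\infty\,\dd\delta_1(z)+\Big(\sum_{m<\infty}w_m\frac{(\theta)_m}{(a)_m}z^m\Big)\dd\beta_{a,\theta-a}(z)\ .
\end{equation}
So $\rho$ determines the moments of $\nu$, and hence $\nu$ itself. The power series converges for $|z|<1$, and therefore $\nu$ determines $w$. \done

\begin{remark}
By {\rm(\ref{absmon})}, the Markov sequences of the Dirichlet process correspond to the probability measures $\nu$ that have, apart from an atom at $1$, an absolutely monotone density with respect to $\beta_{a,\theta-a}$.
\end{remark}

The same argument identifies the limit of the finite dimensional problems.

\begin{cor}
Let $\rho^{(d)}\in\MM(\theta/d,\dots,\theta/d)$, and suppose that $\rho^{(d)}\to\rho$ termwise as $d\to\infty$ along a subsequence. Then $\rho$ has the form {\rm(\ref{mix})} with $w$ a probability measure.
\end{cor}

\pf Apply Lemma~\ref{sep} with $\epsilon=M\theta/d$. Let $d\to\infty$, using the continuity of $p_{N,k}$ in $\rho$, and then let $\eta\to0$ and $M\to\infty$. We obtain $\sum_k|p_{N,k}|\le1$ for the limit $\rho$. Now apply Lemma~\ref{haus}, and use $\rho_0=1$. \done

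\subsection{Finite samples}

Let $\pi_N$ be the law of a sample $\omega=(\omega_1,\dots,\omega_N)$ from $P$; this is the P\'olya urn with initial composition $\alpha$. Let $L^2_s(\pi_N)$ be the space of square integrable symmetric functions of $\omega$. Define $Sf(\omega)=\E(f(P)|\omega)$, so that $S^*S=B_N$ by (\ref{quad}).

By Lemma~\ref{eig}, the spaces $S\HH_0,\dots,S\HH_N$ are closed and mutually orthogonal. They span $L^2_s(\pi_N)$. Indeed, for a partition into $d$ cells, $S$ is injective on the polynomials of degree at most $N$ on $\Delta_d$, and maps them into the functions of the occupation numbers. These two spaces have the same dimension, and functions of occupation numbers are dense. The $S\HH_n$ are the spaces of multivariate Hahn polynomials.

Let $\Gamma_k$ be the Markov operator on $L^2_s(\pi_N)$ that keeps $k$ of the $N$ points, chosen uniformly, and redraws the others from their conditional law.

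\begin{thm}\label{sample}
Suppose that the support of $\alpha$ is infinite. An operator $G$ that acts as a scalar on each $S\HH_n$ is Markov if and only if it is a convex combination of $\Gamma_0,\dots,\Gamma_N$.
\end{thm}

\pf By (\ref{quad}) and the symmetry of the sample, $\langle\Gamma_kSf,Sg\rangle=\langle B_kf,g\rangle$. Hence $\Gamma_k$ acts on $S\HH_n$ as the scalar $b_n(k)/b_n(N)$.

Now let $G$ be Markov, and let it act as $\gamma_n$ on $S\HH_n$. Then $S^*GS$ is Markov. It equals $K_\rho$, where $\rho_n=\gamma_nb_n(N)$ for $n\le N$ and $\rho_n=0$ for $n>N$. By Theorem~\ref{inf}, $\rho$ has the form (\ref{mix}) with $w$ a probability measure. Since $\rho_{N+1}=0$, while $b_{N+1}(m)>0$ for $m>N$, the measure $w$ is supported on $\{0,\dots,N\}$. Therefore $G=\sum_{k\le N}w_k\Gamma_k$. \done

\subsection{Markov semigroups}

The generator of the Fleming--Viot process with reversible measure $D_\alpha$ acts on $\HH_n$ as $-n(n+\theta-1)/2$; see \cite{EG}. We can now list all Markov semigroups that are functions of it.

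\begin{thm}\label{semi}
Suppose that the support of $\alpha$ is infinite, and let $\{\lambda_n\}_{n\ge0}$ be real. Then $\{e^{-t\lambda_n}\}_{n\ge0}\in\MM(\alpha)$ for all $t\ge0$ if and only if
\begin{equation}\label{levy}
\lambda_n=\sigma\,n(n+\theta-1)+\sum_{m=0}^\infty c_m\big(1-b_n(m)\big)\ ,
\end{equation}
where $\sigma\ge0$, $c_m\ge0$ and $\sum_mc_m/(m+1)<\infty$.
\end{thm}

\pf From (\ref{bdef}), $1-b_1(m)=\theta/(\theta+m)$, and $m(1-b_n(m))\to n(n+\theta-1)$ as $m\to\infty$. Thus
$$g_n(m)=\frac{1-b_n(m)}{1-b_1(m)}$$
extends to a continuous function on $\Nb$, with $g_n(\infty)=n(n+\theta-1)/\theta$. Formula (\ref{levy}) says exactly that $\lambda_n=\int g_n\,\dd\kappa$ for a finite positive measure $\kappa$ on $\Nb$.

Suppose that $\{e^{-t\lambda_n}\}$ is Markov for all $t$, with weights $w_m(t)$ in (\ref{mix}). Then
$$\frac{1-e^{-t\lambda_n}}t=\int g_n\,\dd\kappa_t\ ,\qquad{\rm where}\qquad\kappa_t(\{m\})=\frac{w_m(t)(1-b_1(m))}t\ .$$
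Taking $n=1$ shows that $\kappa_t$ has mass at most $\lambda_1$. Any weak limit point of $\kappa_t$ as $t\to0$ serves as $\kappa$.

Conversely, $\MM(\alpha)$ is closed under products and, by Theorem~\ref{inf} and compactness, under termwise limits. The admissible sequences $\{\lambda_n\}$ therefore form a closed convex cone. It contains $\{1-b_n(m)\}_n$ for each $m$, because $e^{-t(I-B_m)}$ is Markov. Hence it contains $\{n(n+\theta-1)\}_n$, and every sequence (\ref{levy}). \done

\section{The case of finitely many types}\label{S3}

In this section $d\ge3$. We write $K_z$ for $K_\rho$ when $\rho_n=R_n^{\alpha_1,\theta-\alpha_1}(z)$, so that (\ref{vertex}) reads
\begin{equation}\label{vz}
K_zf(e_1)=\bar f(z)\ .
\end{equation}
We write $T_z$ for the operator of Theorem~\ref{gasper} with $(a,b)=(\alpha_1,\alpha_2)$.

\subsection{Evaluation along an edge}

For a polynomial $f$ on $\Delta_d$, and $s,u\in[0,1]$, put
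$$f_s(u)=\E f\big(su,\ s(1-u),\ (1-s)W'\big)\ ,$$
where $W'$ has the law $D_{(\alpha_3,\dots,\alpha_d)}$. Let $\theta'=\alpha_3+\dots+\alpha_d$. The next lemma expresses $K_z$, along an edge, in terms of Gasper's operators for that edge. It does not require the $\alpha_i$ to be ordered.

\begin{lm}\label{edge}
Let $x=(t,1-t,0,\dots,0)$ and $z\in[0,1]$. Let $s=z+(1-z)V$, where $V$ has the law $\beta_{\alpha_2,\theta'}$. Then for every polynomial $f$,
\begin{equation}\label{edgef}
K_zf(x)=\E\big[(T_{z/s}f_s)(t)\big]\ .
\end{equation}
\end{lm}

\pf The function $f_s(u)$ is a finite sum of terms $s^rh(u)$, in which $h$ is a polynomial of degree at most $r$. For such $h$, $(T_\zeta h)(t)$ is a polynomial in $\zeta$ of degree at most $r$. Consequently
$$F(y)=(T_{y_1/s}f_s)(t)\ ,\qquad{\rm with}\quad s=y_1+y_2\ ,$$
defines a polynomial on $\Delta_d$. We claim that for every $\rho$,
\begin{equation}\label{transfer}
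K_\rho f(x)=K_\rho F(e_1)\ .
\end{equation}
By the spanning property, it suffices to take $K_\rho=B_m$. Let $B_m'$ be the P\'olya operator for the two types $(\alpha_1,\alpha_2)$, acting on functions of the first coordinate.

At the point $x$, only multi-indices $\mu=(\mu_1,\mu_2,0,\dots,0)$ contribute to (\ref{Bfin}). Under $D_{\alpha+\mu}$, the three variables $s=y_1+y_2$, $\zeta=y_1/s$ and $(y_3,\dots,y_d)/(1-s)$ are independent. Their laws are $\beta_{\alpha_1+\alpha_2+m,\theta'}$, $\beta_{\alpha_1+\mu_1,\alpha_2+\mu_2}$, and the law of $W'$. Only the second depends on how $m$ is split. Therefore
\begin{equation}\label{both}
B_mf(x)=\int_0^1(B'_mf_s)(t)\,\dd\beta_{\alpha_1+\alpha_2+m,\theta'}(s)\ .
\end{equation}

At the point $e_1$ we have $\mu=me_1$, and the same independence gives
$$B_mF(e_1)=\int_0^1\int_0^1(T_\zeta f_s)(t)\,\dd\beta_{\alpha_1+m,\alpha_2}(\zeta)\,\dd\beta_{\alpha_1+\alpha_2+m,\theta'}(s)\ .$$
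Formula (\ref{bbeta}) for two types says that $\int T_\zeta\,\dd\beta_{\alpha_1+m,\alpha_2}(\zeta)=B'_m$. So the last expression equals (\ref{both}), and (\ref{transfer}) is proved.

By (\ref{vz}), $K_zf(x)=\bar F(z)$. The first coordinate of the vector $W$ in (\ref{vertex}) has the law $\beta_{\alpha_2,\theta'}$, and so $\bar F(z)$ is the right side of (\ref{edgef}). \done

\subsection{Reduction to the lightest edge}

\begin{lm}\label{reduce}
Suppose that $\alpha_j\ge\alpha_2\ge1/2$ for all $j\ge2$. Let $k=\sum_{m\le N}p_m\xi_m$ with real $p_m$. For $x\in\Delta_d$, put $\tilde x=(x_1,1-x_1,0,\dots,0)$. Then
$$\int|k(x,y)|\,\dd D_\alpha(y)\le\int|k(\tilde x,y)|\,\dd D_\alpha(y)\ .$$
\end{lm}

\pf Let $\phi_a(u)=\sum_{j\ge0}u^j/(j!\,(a)_j)$. By (\ref{xi}),
\begin{equation}\label{gen}
\sum_{m=0}^\infty\frac{\xi_m(x,y)}{m!\,(\theta)_m}\,\tau^m=\prod_{i=1}^d\phi_{\alpha_i}(\tau x_iy_i)\ .
\end{equation}
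We use two classical formulas for Bessel functions \cite[\S12.11, \S11.41]{W}. For $u,v\ge0$ and $a'\ge a\ge1/2$,
\begin{equation}\label{bessel}
\phi_{a'}(u)=\E\,\phi_a(Uu)\qquad{\rm and}\qquad\phi_a(u)\phi_a(v)=\E\,\phi_a\big(u+v+2\Sigma\sqrt{uv}\big)\ .
\end{equation}
In Sonine's formula, on the left, $U$ has the law $\beta_{a,a'-a}$, with $U=1$ if $a'=a$. In Gegenbauer's formula, on the right, $\Sigma$ has a density proportional to $(1-\sigma^2)^{a-3/2}$ on $[-1,1]$, and is a fair sign if $a=1/2$.

Write $x=(x_1,(1-x_1)\bar x)$ and $y=(y_1,(1-y_1)\bar y)$, where $\bar x$ and $\bar y$ are probability vectors indexed by $2,\dots,d$. Put $u_j=\bar x_j\bar y_j$. Take independent variables $U_j$ and $\Sigma_j$ as in (\ref{bessel}), with $a=\alpha_2$ and $a'=\alpha_j$, and define
$$Z_2=u_2\ ,\qquad Z_j=Z_{j-1}+U_ju_j+2\Sigma_j\sqrt{Z_{j-1}U_ju_j}\ ,\qquad Z=Z_d\ .$$
Then $0\le\sqrt Z\le\sum_j\sqrt{u_j}\le1$ by the Schwarz inequality. Repeated use of (\ref{bessel}) gives
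\begin{equation}\label{Z}
\prod_{j=2}^d\phi_{\alpha_j}(\tau u_j)=\E\,\phi_{\alpha_2}(\tau Z)\qquad{\rm for\ all}\quad\tau\ge0\ .
\end{equation}

The function $\xi_m(\tilde x,y)$ depends on $y$ only through $(y_1,y_2)$. Let $\tilde y$ be any point of $\Delta_d$ with first two coordinates $y_1$ and $(1-y_1)Z$. Replace $\tau$ by $\tau(1-x_1)(1-y_1)$ in (\ref{Z}), and compare with (\ref{gen}). This shows that $\xi_m(x,y)=\E\,\xi_m(\tilde x,\tilde y)$ for every $m$. Hence
\begin{equation}\label{jensen}
|k(x,y)|\le\E\,|k(\tilde x,\tilde y)|\ .
\end{equation}

Now let $y$ have the law $D_\alpha$. Then $\bar y$ has the law $D_{(\alpha_2,\dots,\alpha_d)}$ and is independent of $y_1$, and so $Z$ is independent of $y_1$. Apply (\ref{gen}) to the types $2,\dots,d$, whose kernels integrate to $1$ in $\bar y$. The coefficient of $\tau^m$ in (\ref{Z}) then yields
$$\E Z^m=\frac{(\alpha_2)_m}{(\theta-\alpha_1)_m}\ .$$
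Thus $Z$ has the law $\beta_{\alpha_2,\theta'}$, and $(\tilde y_1,\tilde y_2)$ has the same law as $(y_1,y_2)$. Integrating (\ref{jensen}) proves the lemma. \done

\noindent{\bf Proof of Theorem~\ref{fin}:} Suppose that $\|K_\rho\|<\infty$. Apply (\ref{vertex}) and (\ref{sup}) to $f(y)=h(y_1)$. This gives $|L_\rho[h]|\le\|K_\rho\|\max_{[0,1]}|h|$. By the theorems of Weierstrass and Riesz, (\ref{jac}) holds for a unique signed measure $\nu$, and $\|\nu\|\le\|K_\rho\|$. If $\rho$ is Markov, then $\nu$ has mass $1$ and $\|\nu\|\le1$, so that it is a probability measure. This proves {\it (1)} and the lower bound in {\it (3)}.

Next, let $\alpha_1+\alpha_2\ge1$, so that $\alpha_2\ge1/2$, and write $C=C(\alpha_1,\alpha_2)$. By Lemma~\ref{edge} and Theorem~\ref{gasper}{\it (2)},
$$|K_zf(x)|\le C\max_{\Delta_d}|f|\qquad{\rm whenever}\quad x_3=\dots=x_d=0\ .$$
The same bound holds for $K_zB_N$, since $B_N$ is a contraction in the maximum norm. By (\ref{pdef}), the kernel $k$ of $K_zB_N$ is a linear combination of $\xi_0,\dots,\xi_N$. We have just shown that $\int|k(x,y)|\,\dd D_\alpha(y)\le C$ on the edge. Lemma~\ref{reduce} extends this to every $x\in\Delta_d$, so that $\|K_zB_N\|\le C$.

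For a polynomial $f$, Lemma~\ref{eig} shows that $K_zB_Nf\to K_zf$ uniformly as $N\to\infty$. Hence $\|K_z\|\le C$. If (\ref{jac}) holds, then $K_\rho=\int K_z\,\dd\nu(z)$, and this completes the proof of {\it (3)}.

Condition (\ref{range}) implies that $\alpha_1+\alpha_2\ge1$, and allows $C=1$. By (\ref{crit}), every probability measure $\nu$ then gives a Markov sequence. The statement about extreme points follows from the uniqueness of $\nu$.

Finally, suppose that every $K_z$ is Markov. Let $h$ and $\psi$ be polynomials that are non-negative on $[0,1]$, and let $r$ be the degree of $h$. Then
$$f(y)=\psi(y_1+y_2)\,(y_1+y_2)^r\,h\Big(\frac{y_1}{y_1+y_2}\Big)$$
is a non-negative polynomial on $\Delta_d$. So $K_zf\ge0$ almost everywhere, and hence everywhere. For $0<z<1$ and $t\in[0,1]$, Lemma~\ref{edge} gives
$$\E\big[\psi(s)\,s^r\,(T_{z/s}h)(t)\big]\ge0\ .$$
The variable $s$ has a positive density on $(z,1)$, the function $s\mapsto(T_{z/s}h)(t)$ is continuous on $[z,1]$, and $\psi$ is arbitrary. It follows that $(T_{z/s}h)(t)\ge0$ for all $s\in[z,1]$, and in particular for $s=1$. By continuity in $z$, every $T_z$ with $z\in[0,1]$ preserves positivity. Theorem~\ref{gasper}{\it (1)} now gives (\ref{range}). \done

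\begin{remark}
No other vertex does better. The last step of the proof shows, without using the ordering, that if all sequences $\{R_n^{\alpha_j,\theta-\alpha_j}(z)\}_{n\ge0}$ are Markov, then the operators $T_z$ with $(a,b)=(\alpha_j,\alpha_i)$ preserve positivity for each $i\ne j$. The eigenvalue $R_1^{\alpha_j,\alpha_i}(0)=-\alpha_j/\alpha_i$ must then lie in $[-1,1]$, and so $\alpha_j$ is a smallest parameter.
\end{remark}

\section{Historical Remarks}\label{S4}

The problem of describing all joint laws with given marginals and given canonical variables goes back to Lancaster \cite{La}. Its role in the analysis of Gibbs samplers is explained by Diaconis, Khare and Saloff-Coste \cite{DKS}. Bakry and Mazet \cite{BM} and Bakry and Huet \cite{BH} studied it as the Markov sequence problem, and the latter isolated the hypergroup property, under which evaluation at one point describes all solutions.

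The argument of Carlen, Geronimo and Loss \cite{CGL} is the model for Lemma~\ref{eig} and Theorem~\ref{eval}. It was adapted to the deltoid by Bakry and Zribi \cite{BZ}, and to the simplex by Bakry and Mbarki \cite{BMb}. The product formulas on the simplex in \cite{BMb}, like the earlier ones of Koornwinder and Schwartz \cite{KS}, concern a particular orthogonal basis, and hold under restrictions on the parameters. In these works, evaluation is used to find the eigenvalues of an operator that is already known to be positive. In Lemmas~\ref{sep} and \ref{edge} we use it mainly in the other direction, to constrain an unknown operator.

The work closest to ours is that of Griffiths and Span\`o \cite{GS}. They expanded the reproducing kernels of the $\HH_n$ in the kernels $\xi_m$, and showed that the mixtures (\ref{mix}) are Markov sequences in every dimension. That is the easy half of Theorem~\ref{inf}; the converse and the norm formula are what we add. They also gave an integral representation of the reproducing kernels in terms of Jacobi polynomials in one variable, for parameters bounded below by $1/2$. In that range the positivity in Theorem~\ref{fin} is essentially theirs. The new parts are the range $\alpha_1<1/2$, the necessity of (\ref{range}), and the bound in {\it (3)}.

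Lemma~\ref{reduce} is a variant of their representation, and of an earlier formula of Xu \cite{Xu}. Its point is to leave the lightest type untouched, so that the second part of Gasper's range remains available. Kernel formulas of this kind have recently been continued to all parameter values by Hanrahan \cite{Ha}, for the different purpose of estimating the heat kernel.

The operators $B_m$ are known in approximation theory as Bernstein--Durrmeyer operators \cite{BSX}. Ethier and Griffiths \cite{EG} expressed the Fleming--Viot transition function as a mixture of them. Theorem~\ref{inf} shows that the existence of such an expansion is forced by the eigenspaces alone. The limit in Lemma~\ref{haus} follows Hausdorff's solution of the moment problem, and a closely related boundary occurs in Gnedin and Pitman's classification of Gibbs partitions \cite{GP}. The appearance of absolute monotonicity in (\ref{absmon}) parallels Schoenberg's theorem on the Hilbert sphere \cite{Sc}.

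Finally, \cite{GS} also considers the Poisson--Dirichlet law, in which the locations of the atoms of $P$ are forgotten and only their ranked sizes $p_1\ge p_2\ge\dots$ are kept. Theorem~\ref{inf} does not extend to that setting. The orthogonal polynomial of degree two is $q=\sum_jp_j^2-1/(\theta+1)$, and $|q|\le1$. Thus $1-q\otimes q$ is a Markov kernel with $\rho_2<0$. The proof of Lemma~\ref{sep} shows what is lost: Without the locations, one cannot tell which atoms were inherited. We leave the description of that larger set open.

\end{document}
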